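\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ham}{Ham}

\begin{document}
\title[Non-displaceability of Gauss images via broken geodesics]
{Hamiltonian non-displaceability of Gauss images via broken geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short finite-dimensional proof of the theorem of Iriyeh, Ma, Miyaoka and Ohnita on the Hamiltonian non-displaceability of Gauss images of isoparametric hypersurfaces in spheres. It uses no Floer theory, needs no division into cases, and also covers the cases excluded from their theorem.
\end{abstract}

\section{Introduction}

The aim of this article is to explain a rigidity property of isoparametric hypersurfaces by the elementary geometry of great circles.

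Let $N^n$ be a compact connected oriented hypersurface of the unit sphere $S^{n+1}\subset\mathbb R^{n+2}$, with position vector $\mathbf x$ and unit normal $\mathbf n$. Its \emph{Gauss map}
\[
\mathcal G=[\mathbf x+\sqrt{-1}\,\mathbf n]:N\longrightarrow Q_n(\mathbb C)\subset\mathbb CP^{n+1}
\]
is a Lagrangian immersion into the complex hyperquadric with its standard K\"ahler form $\omega_{\mathrm{std}}$. One calls $N$ \emph{isoparametric} if its principal curvatures are constant. A subset $L\subset Q_n(\mathbb C)$ is \emph{Hamiltonian non-displaceable} if it meets $\varphi(L)$ for every $\varphi$ in the group $\Ham(Q_n(\mathbb C))$ of Hamiltonian diffeomorphisms. We prove the following.

\begin{theorem}\label{main}
The Gauss image $\mathcal G(N)$ of every compact oriented isoparametric hypersurface $N\subset S^{n+1}$ is Hamiltonian non-displaceable in $(Q_n(\mathbb C),\omega_{\mathrm{std}})$.
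\end{theorem}

Iriyeh, Ma, Miyaoka and Ohnita \cite[Theorem 1.1]{IMMO} proved this except when
\[
(g,m_1,m_2)=(3,1,1),\quad (4,1,m_2),\quad (6,1,1),
\]
where $g$ is the number of distinct principal curvatures and $m_1\le m_2$ are their multiplicities. We deduce Theorem \ref{main} from a statement about arbitrary submanifolds. For a submanifold $K\subset S^{n+1}$ put
\[
L(K)=\{[x+\sqrt{-1}\,y] : x\in K,\ |y|=1,\ y\perp x,\ y\perp T_xK\}\subset Q_n(\mathbb C).
\]
This is the set of oriented great circles which meet $K$ orthogonally.

\begin{theorem}\label{general}
If $K\subset S^{n+1}$ is a non-empty closed submanifold of positive codimension, then $L(K)$ is Hamiltonian non-displaceable.
\end{theorem}

The idea is to encode $\varphi$ in a function on broken geodesics from $K$ to $K$. If $\varphi$ displaced $L(K)$, the gradient flow of this function would shorten a certain family of broken geodesics, and a degree count shows that this family cannot be shortened. The tools are the inverse function theorem, the deformation lemma of Morse theory and the mod $2$ degree.

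Let us compare this with earlier work. The proof in \cite{IMMO} starts from M\"unzner's restriction $g\in\{1,2,3,4,6\}$ and his computation of the homology of $N$ \cite{Mu}. It then uses three results from Floer theory: Oh's theorem on real forms \cite{Oh} for $g=1,2$, a criterion of Biran and Cornea \cite{BC} for $g=3$, and Damian's lifted Floer homology and its spectral sequence \cite{Da} for $g=4,6$. The case $(3,1,1)$ follows from Smith's computation of the Floer cohomology of the tetrahedral Lagrangian \cite{Sm}. None of these results is needed below. We know of no earlier treatment of all the excluded cases.

Our method has classical sources. Cutting a Hamiltonian isotopy into small steps and adding their generating functions is Chaperon's method of broken geodesics \cite{Ch}; see also Laudenbach and Sikorav \cite{LS}. Generating functions for lifts to a circle bundle were used by Givental \cite{Gi} and Sandon \cite{Sa} for projective spaces. Lemma \ref{long} is a direct form of the known fact that homology classes of high degree in the path space of a sphere require long paths \cite[\S17]{Mi}, \cite{Gr}. The topology of path spaces has also been used to find orbits with conormal boundary conditions \cite{AF}, \cite{APS}, relative leaf-wise intersections \cite{Me} and translated points \cite{Al}, and Theorem \ref{general} is close in spirit to those results. Our contribution is to view Gauss images in this way and to give a proof which avoids infinite-dimensional analysis.

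Section \ref{sec:gauss} identifies $\mathcal G(N)$ with $L(N)$. Section \ref{sec:gen} constructs the function, and Section \ref{sec:top} contains the degree count. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:rem} collects some remarks.

We write $S=S^{n+1}$ with $n\ge1$, and $\dist$ for the spherical distance. A closed manifold is a compact manifold without boundary.

\section{Gauss images and normal great circles}\label{sec:gauss}

Consider the unit tangent bundle of $S$, its contact form and its geodesic flow:
\begin{gather*}
V=\{(x,y)\in S\times S: x\perp y\},\qquad \alpha=\langle y,dx\rangle,\\
R_t(x,y)=(x\cos t+y\sin t,\ -x\sin t+y\cos t).
\end{gather*}
If $(x',y')=R_t(x,y)$ and $t$ is regarded as a variable, differentiation gives
\begin{equation}\label{first}
\langle y',dx'\rangle=\langle y,dx\rangle+dt .
\end{equation}
The map $\varpi:V\to Q_n(\mathbb C)$, $\varpi(x,y)=[x+\sqrt{-1}\,y]$, is a circle bundle whose fibers are the orbits of $R_t$. By the definition of the Fubini--Study form, $\varpi^*\omega_{\mathrm{std}}$ is a non-zero constant multiple of $d\alpha$. Rescaling the symplectic form does not change the Hamiltonian group, so we work with the multiple $\omega$ of $\omega_{\mathrm{std}}$ for which $\varpi^*\omega=d\alpha$.

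The next lemma is the only place where the isoparametric condition is used. It reflects the classical fact that $N$ is a tube around a focal submanifold \cite{Mu}. We include a proof.

\begin{lemma}\label{gauss}
If $N$ is a compact oriented isoparametric hypersurface, then $\mathcal G(N)=L(N)$.
\end{lemma}

\begin{proof}
The set $L(N)$ is the union of $\mathcal G(N)$ and its complex conjugate. So it suffices to show that $\overline{\mathcal G(p)}\in\mathcal G(N)$ for each $p\in N$.

Let $\cot\tau$, $0<\tau<\pi$, be a principal curvature, of multiplicity $m\geq1$. Put $(P,Y)=R_\tau(\mathbf x,\mathbf n)$, so that $\mathcal G=[P+\sqrt{-1}\,Y]$. On the principal space of curvature $\kappa$ we have
\[
dP=(\cos\tau-\kappa\sin\tau)\,d\mathbf x,\qquad dY=-(\sin\tau+\kappa\cos\tau)\,d\mathbf x .
\]
Thus $P:N\to S$ has constant rank $n-m$, and $dY=-d\mathbf x/\sin\tau$ on $\ker dP$. By the constant rank theorem, the component $C$ of $P^{-1}(P(p))$ through $p$ is a closed $m$-manifold, along which the image $W$ of $dP$ is constant. Since $Y\perp P$ and $Y\perp W$, the map $Y$ immerses $C$ into the unit $m$-sphere of $(\mathbb RP(p)\oplus W)^\perp$. Its image is open and closed, hence is the whole sphere. So $Y(p')=-Y(p)$ for some $p'\in C$, and then $\mathcal G(p')=\overline{\mathcal G(p)}$.
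\end{proof}

\section{A generating function on broken geodesics}\label{sec:gen}

\subsection{Small transformations}
Put $\delta=\pi/12$ and
\[
A=\{(x,x')\in S\times S:\delta\le\dist(x,x')\le 11\delta\}.
\]

\begin{lemma}\label{small}
Let $\theta$ be a diffeomorphism of $V$ which preserves $\alpha$ and is sufficiently $C^1$-close to the identity. Then there are a smooth function $D$ of $(x,x')\in A$, and smooth unit vectors $y\perp x$ and $y'\perp x'$ depending on $(x,x')\in A$, such that
\[
(x',y')=R_D\,\theta(x,y),\qquad |D-\dist|<\delta,\qquad dD=\langle y',dx'\rangle-\langle y,dx\rangle .
\]
\end{lemma}

\begin{proof}
Define $\Xi_\theta:V\times(0,\pi)\to S\times S$ by $\Xi_\theta(x,y,t)=(x,x')$, where $(x',y')=R_t\theta(x,y)$. The map $\Xi_{\mathrm{id}}$ is a diffeomorphism onto $\{0<\dist<\pi\}$, and its inverse has $t=\dist(x,x')$. On a compact neighborhood of $\Xi_{\mathrm{id}}^{-1}(A)$, the map $\Xi_\theta$ is $C^1$-close to $\Xi_{\mathrm{id}}$. By the inverse function theorem it has a smooth right inverse $(x,x')\mapsto(x,y,D)$ on $A$, uniformly close to $\Xi_{\mathrm{id}}^{-1}$. This gives the first two properties. The third follows from \eqref{first} and $\theta^*\alpha=\alpha$.
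\end{proof}

\subsection{The function $E$}
Fix $K$ as in Theorem \ref{general} and $\varphi\in\Ham(Q_n(\mathbb C))$. Let $\varphi$ be the time-one map of vector fields $X_s$ with $\iota_{X_s}\omega=-dH_s$. Since $\alpha$ does not vanish on the fibers of $\varpi$, there is a unique lift $\tilde X_s$ of $X_s$ to $V$ with $\alpha(\tilde X_s)=H_s\circ\varpi$. Cartan's formula gives
\[
\mathcal L_{\tilde X_s}\alpha=\varpi^*(dH_s+\iota_{X_s}\omega)=0 .
\]
So the flow $\psi_s$ of $\tilde X_s$ preserves $\alpha$ and covers the flow of $X_s$.

For every sufficiently large integer $k$, Lemma \ref{small} applies to all the maps
\[
\theta_j=\psi_{j/k}\circ\psi_{(j-1)/k}^{-1}\qquad(1\le j\le k).
\]
Fix such a $k$, and let $D_j,y_j,y_j'$ be given by the lemma. Each $\theta_j$ covers a diffeomorphism $\phi_j$ of $Q_n(\mathbb C)$, and $\varphi=\phi_k\circ\dots\circ\phi_1$.

Choose a smooth function $\rho:\mathbb R\to[0,1]$ with $\rho=0$ on $(-\infty,2\delta]$, $\rho'>0$ on $(2\delta,10\delta)$ and $\rho=1$ on $[10\delta,\infty)$. Replacing $\rho$ by a high power, we arrange that
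\begin{equation}\label{rho}
k\rho(7\delta)<1 .
\end{equation}
The function $\rho\circ D_j$ on $A$ equals $0$ near $\{\dist=\delta\}$ and $1$ near $\{\dist=11\delta\}$. It therefore extends by these constants to a smooth function $h_j:S\times S\to[0,1]$, and
\begin{equation}\label{bounds}
\rho(\dist-\delta)\le h_j\le\rho(\dist+\delta).
\end{equation}
On the closed manifold $M=K\times S^{k-1}\times K$, where $S^{k-1}$ here means the product of $k-1$ copies of $S$, define
\[
E(x_0,\dots,x_k)=\sum_{j=1}^k h_j(x_{j-1},x_j).
\]

\begin{proposition}\label{crit}
If $E$ has a critical value in $(0,1)$, then $\varphi(L(K))\cap L(K)\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $(x_0,\dots,x_k)$ be a critical point with $0<E<1$, and evaluate $h_j,D_j,y_j,y_j'$ at $(x_{j-1},x_j)$. All $h_j$ are less than $1$, and at least one is positive. If $h_j>0$, then by Lemma \ref{small} the gradient of $h_j$ on $S\times S$ is
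\[
(-\lambda_jy_j,\ \lambda_jy'_j),\qquad \lambda_j=\rho'(D_j)>0 .
\]
If $h_j=0$, the gradient vanishes because $h_j$ is at its minimum, and we put $\lambda_j=0$. In either case both components of the gradient have length $\lambda_j$.

Varying $x_j$ for $0<j<k$ gives $\lambda_j=\lambda_{j+1}$. Hence all $\lambda_j$ are equal and positive, and the critical point equations become
\[
y_1\perp T_{x_0}K,\qquad y_j'=y_{j+1}\quad(0<j<k),\qquad y_k'\perp T_{x_k}K .
\]
The outer conditions say that $\varpi(x_0,y_1)$ and $\varpi(x_k,y_k')$ belong to $L(K)$. Since $\varpi\circ R_t=\varpi$, Lemma \ref{small} gives $\varpi(x_j,y_j')=\phi_j(\varpi(x_{j-1},y_j))$. The middle conditions then yield $\varpi(x_k,y_k')=\varphi(\varpi(x_0,y_1))$.
\end{proof}

\section{Topology of broken geodesics in the sphere}\label{sec:top}

Let $k=2r$ with $r$ even. Let $\mathcal P\subset M$ be the set of points $(x_0,\dots,x_k)$ with $x_j\ne-x_{j-1}$ for all $j$. Such a point determines a broken geodesic $[0,k]\to S$, which follows the shortest arc from $x_{j-1}$ to $x_j$ at constant speed during $[j-1,j]$. This path depends continuously on the point of $\mathcal P$.

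Fix $e\in K$, and let $\Sigma=S\cap e^\perp$ be the corresponding equator. Define
\[
c_0:\Sigma^r\to\mathcal P,\qquad c_0(u_1,\dots,u_r)=(e,u_1,-e,u_2,e,\dots,-e,u_r,e).
\]
The broken geodesic $c_0(u)$ travels back and forth between the poles $\pm e$, using the meridian through $u_j$ during $[2j-2,2j]$.

We recall the mod $2$ degree. Let $F:B\to Z$ be a continuous map from a compact manifold with boundary to a manifold of the same dimension, and let $w\in Z\setminus F(\partial B)$. The degree of $F$ over $w$ is an element of $\mathbb Z_2$, invariant under homotopies which keep the image of $\partial B$ away from $w$. It is $0$ if $w\notin F(B)$. It is $1$ if $w$ has exactly one preimage and $F$ is a local homeomorphism there.

\begin{lemma}\label{long}
For any homotopy $c_s:\Sigma^r\to\mathcal P$, $0\le s\le1$, starting at $c_0$, some broken geodesic $c_1(u)$ has length at least $(r-1)\pi$.
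\end{lemma}

\begin{proof}
Since $K$ has measure zero, there is $q\in S$ with $\pm q\notin K$. In particular $q\ne\pm e$. Let $\gamma_{s,u}:[0,k]\to S$ be the path determined by $c_s(u)$, and let $\Delta=\{0\le t_1\le\dots\le t_r\le k\}$. Let $Z$ be the product of $r$ copies of $S$, and put $w=(q,-q,\dots,q,-q)\in Z$. Consider
\[
F_s:\Sigma^r\times\Delta\to Z,\qquad F_s(u,t)=(\gamma_{s,u}(t_1),\dots,\gamma_{s,u}(t_r)).
\]
Both sides have dimension $r(n+1)$. If $t\in\partial\Delta$, then either the first or last entry of $F_s(u,t)$ lies in $K$, or two consecutive entries coincide. So $F_s(u,t)\ne w$ there, and the degree of $F_s$ over $w$ is independent of $s$.

Suppose $F_0(u,t)=w$. The points $q$ and $-q$ are not poles and lie on different meridians. So each $t_j$ lies in one of the $r$ intervals $(2l-2,2l)$, and $t_{j+1}$ lies in a later interval than $t_j$. This forces $t_j\in(2j-2,2j)$ for all $j$. On the open set defined by these conditions, $F_0$ is a product of $r$ homeomorphisms
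\[
\Sigma\times(2j-2,2j)\longrightarrow S\setminus\{\pm e\},
\]
namely polar coordinates. Hence $w$ has exactly one preimage, and the degree is $1$.

It follows that $F_1$ takes the value $w$. So some $\gamma_{1,u}$ visits the $r$ points $q,-q,\dots,q,-q$ in this order, and its length is at least $(r-1)\pi$.
\end{proof}

\section{Hamiltonian non-displaceability of Gauss images}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose $\varphi(L(K))\cap L(K)=\emptyset$. Construct $E$ with $k=2r$, where $r\ge4$ is even and sufficiently large. Put
\[
a=\rho(3\delta),\qquad b=k\rho(7\delta).
\]
Then $0<a<b<1$ by \eqref{rho}, and $E$ has no critical value in $[a,b]$ by Proposition \ref{crit}. By the deformation lemma \cite[Theorem 3.1]{Mi}, $\{E\le a\}$ is a deformation retract of $\{E\le b\}$. The inequalities \eqref{bounds} give three facts.
\begin{enumerate}
\item Consecutive vertices of $c_0(u)$ are at distance $\pi/2=6\delta$, so $E(c_0(u))\le b$.
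\item Each $h_j$ equals $1$ at antipodal pairs, so $\{E\le b\}\subset\mathcal P$.
\item On $\{E\le a\}$, consecutive vertices are at distance at most $4\delta=\pi/3$.
\end{enumerate}
Thus the retraction deforms $c_0$, within $\mathcal P$, to a family of broken geodesics of length at most $2r\pi/3<(r-1)\pi$. This contradicts Lemma \ref{long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to $K=N$ and use Lemma \ref{gauss}.
\end{proof}

\section{Remarks and open problems}\label{sec:rem}

\begin{enumerate}
\item The same proof shows that $\varphi(L(K_0))\cap L(K_1)\ne\emptyset$ for any $K_0,K_1$ as in Theorem \ref{general} and any Hamiltonian $\varphi$. Indeed, $SO(n+2)$ acts on $Q_n(\mathbb C)$ by Hamiltonian diffeomorphisms, so we may assume that $K_0$ and $K_1$ share a point $e$. Now use $K_0$ and $K_1$ as the first and last factors of $M$, and choose $\pm q\notin K_0\cup K_1$. When $K_1$ is a point, $L(K_1)$ is a totally geodesic Lagrangian sphere. Hence no Gauss image of an isoparametric hypersurface can be displaced from this sphere, which was shown in \cite[Section 4]{IMMO} for $g=3$ and $n=6,12,24$.

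\item Theorem \ref{main} answers the first open problem in \cite[Section 7]{IMMO}. Our argument does not compute the Floer homology of $\mathcal G(N)$, which is their second problem. Nor does it decide their conjecture with H.~Ono, that every compact connected minimal Lagrangian submanifold of an irreducible Hermitian symmetric space of compact type is Hamiltonian non-displaceable.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AF} A.~Abbondandolo and A.~Figalli, \emph{High action orbits for Tonelli Lagrangians and superlinear Hamiltonians on compact configuration spaces}, J. Differential Equations \textbf{234} (2007), 626--653.

\bibitem{APS} A.~Abbondandolo, A.~Portaluri and M.~Schwarz, \emph{The homology of path spaces and Floer homology with conormal boundary conditions}, arXiv:0810.1977.

\bibitem{Al} S.~Allais, \emph{Morse estimates for translated points on unit tangent bundles}, arXiv:2205.13946.

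\bibitem{BC} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009), 2881--2989.

\bibitem{Ch} M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984), 293--296.

\bibitem{Da} M.~Damian, \emph{Floer homology on the universal cover, Audin's conjecture and other constraints on Lagrangian submanifolds}, Comment. Math. Helv. \textbf{87} (2012), 433--462.

\bibitem{Gi} A.~Givental, \emph{Nonlinear generalization of the Maslov index}, Adv. Soviet Math. \textbf{1}, Amer. Math. Soc., 1990, 71--103.

\bibitem{Gr} M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

\bibitem{IMMO} H.~Iriyeh, H.~Ma, R.~Miyaoka and Y.~Ohnita, \emph{Hamiltonian non-displaceability of Gauss images of isoparametric hypersurfaces}, Bull. London Math. Soc. \textbf{48} (2016), 802--812; arXiv:1510.05057.

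\bibitem{LS} F.~Laudenbach and J.-C.~Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. \textbf{82} (1985), 349--357.

\bibitem{Me} W.~J.~Merry, \emph{Lagrangian Rabinowitz Floer homology and twisted cotangent bundles}, arXiv:1010.4190.

\bibitem{Mi} J.~Milnor, \emph{Morse Theory}, Ann. of Math. Studies \textbf{51}, Princeton Univ. Press, 1963.

\bibitem{Mu} H.~F.~M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren} I, II, Math. Ann. \textbf{251} (1980), 57--71; \textbf{256} (1981), 215--232.

\bibitem{Oh} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks, III: Arnold--Givental conjecture}, The Floer Memorial Volume, Progr. Math. \textbf{133}, Birkh\"auser, 1995, 555--573.

\bibitem{Sa} S.~Sandon, \emph{A Morse estimate for translated points of contactomorphisms of spheres and projective spaces}, arXiv:1110.0691.

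\bibitem{Sm} J.~Smith, \emph{Floer cohomology of Platonic Lagrangians}, arXiv:1510.08031.

\end{thebibliography}

\end{document}
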